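\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\title{The growth of hereditary classes of \tpt-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of posets is hereditary if it is closed under taking induced subposets. Let $p_n(\C)$ count the unlabeled $n$-element members of a hereditary class $\C$ of \tpt-free posets. We attach a rank to $\C$ and show that $p_n(\C)$ grows at most exponentially exactly when the rank is $0$. For every other class we determine $p_n(\C)$ up to a factor $e^{o(n)}$. With $\log_j$ the $j$-fold iterated logarithm, $(p_n(\C)/n!)^{1/n}$ is asymptotic to $(2-2/t)/(\log n)^2$ for an integer $t\ge2$ in rank $1$, to $1/(\log 4\cdot\log_j n)$ in rank $2j$, and to $1/(\log_j n)^2$ in rank $2j-1\ge3$. In infinite rank it tends to a positive constant given by a variational formula. In particular, we obtain a Stanley--Wilf criterion for \tpt-free posets, the growth of such posets of each bounded height, and the same classification for hereditary classes of interval graphs.
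\end{abstract}

\section{Introduction}

A poset is \emph{\tpt-free} if no four of its elements induce two unrelated 2-element chains. By Fishburn's theorem~\cite{Fish}, these are the \emph{interval orders}: their elements can be represented by closed intervals so that $x<y$ exactly when $x$ lies entirely to the left of $y$. Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK} proved that their generating function is $\sum_{n\ge0}\prod_{i=1}^n(1-(1-t)^i)$, and Kitaev and Remmel~\cite{KR} refined it by the number of minimal elements and other statistics. By a theorem of Zagier~\cite{Zag}, the coefficients satisfy
\begin{equation}\label{zagier}
p_n\sim C\,n!\sqrt n\,(6/\pi^2)^n .
\end{equation}

Forbidding one more subposet can change the growth completely. Forbidding $\mathbf{3+1}$ leaves the Catalan class discussed in \cite[Section 5]{KR}, and forbidding the poset $N$ also gives the Catalan numbers~\cite{DPPR}. Other subfamilies have been enumerated one at a time, such as interval orders of given height~\cite{Kha} and semiorders of given dimension~\cite{KY}. The purpose of this paper is to treat all sets of forbidden subposets at once.

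Throughout, a \emph{class} $\C$ is a set of \tpt-free posets closed under induced subposets, and $p_n(\C)$ is the number of its unlabeled members with $n$ elements. Logarithms are natural, $\log_1=\log$, and $\log_{j+1}=\log\log_j$.

Fix $d\ge1$ and disjoint bounded open intervals $J_0<J_1<\dots<J_d$. A \emph{$d$-tower} is a poset represented by intervals, no two sharing an endpoint, which fall into possibly empty \emph{layers} $E_0,\dots,E_{d+1}$ as follows.
\begin{itemize}
\item For $1\le i\le d$, the intervals of $E_i$ start in $J_{i-1}$ and end in $J_i$.
\item The intervals of $E_0$ end in $J_0$. Either they all start to the left of $J_0$, or they are all single points.
\item The intervals of $E_{d+1}$ start in $J_d$. Either they all end to the right of $J_d$, or they are all single points.
\end{itemize}
The two choices give four \emph{types} of $d$-towers. A tower is \emph{bare} if $E_0=E_{d+1}=\emptyset$. The \emph{rank} of $\C$ is the supremum of those $d$ for which $\C$ contains all $d$-towers of some type, and is $0$ if there is no such $d$. Our main result is the following.

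\begin{theorem}\label{main}
Let $\C$ be a class of rank $d$, and let $\gamma_n=(p_n(\C)/n!)^{1/n}$.
\begin{enumerate}
\item If $d=0$, then $p_n(\C)\le C^n$ for some constant $C$.
\item If $d=1$, then $\gamma_n\sim(2-2/t)/(\log n)^2$ for an integer $t\ge2$.
\item If $d=2j$ with $j\ge1$, then $\gamma_n\sim1/(\log4\cdot\log_jn)$.
\item If $d=2j-1$ with $j\ge2$, then $\gamma_n\sim1/(\log_jn)^2$.
\item If $d=\infty$, then $\gamma_n$ tends to a limit $c(\C)\in[c_0,6/\pi^2]$, where $c_0>0$ is the limit for the class of all bare towers. The value $6/\pi^2$ occurs only for the class of all \tpt-free posets.
\end{enumerate}
\end{theorem}

The integer $t$ is identified in Lemma~\ref{turan}, and $c(\C)$ in Theorem~\ref{var}. Every rank and every $t$ occurs. For a class given by finitely many forbidden subposets, the rank is found by a finite check. We do not determine the factor $e^{o(n)}$ in $p_n(\C)$, nor the exponential growth rates in rank $0$.

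The closest earlier work concerns interval graphs. Bonnet et al.~\cite{TW8} showed that a hereditary class of interval graphs either has bounded twin-width, and hence at most exponential growth~\cite{TWP}, or encodes all permutations. This is the counterpart of the gap between ranks $0$ and $1$. Structures like $1$-towers were used for lower bounds on the number of interval graphs in \cite{Acan,GP,YP}. Our variational formula is modeled on the entropy of graph limits~\cite{HJS} and of permutons~\cite{KKRW}, and uses measures on the space of intervals as in~\cite{Jan}.

The plan is as follows. Section~\ref{towers} shows how towers are found inside a class. Section~\ref{finite} proves Theorem~\ref{main} for finite rank, and Section~\ref{infinite} for infinite rank. Section~\ref{appl} applies it to particular classes and to interval graphs.

\section{\tpt-free posets and towers}\label{towers}

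Every \tpt-free poset has a unique representation by integer intervals $[l(x),r(x)]\subseteq[1,m]$ in which each of $1,\dots,m$ is both a left end and a right end~\cite{Fish}. We call $1,\dots,m$ the \emph{levels}, and say that $x$ \emph{starts} at $l(x)$ and \emph{ends} at $r(x)$. An unlabeled poset is thus a multiset of $n$ pairs $(l,r)$, and $m\le n$.

A \emph{range} is a set of consecutive levels. A \emph{$(d,k)$-grid} consists of families $\A_0,\dots,\A_d$ of $k$ disjoint ranges each, such that for all $I\in\A_{i-1}$ and $I'\in\A_i$, the range $I$ precedes $I'$ and some element starts in $I$ and ends in $I'$.

\begin{lemma}\label{grid}
If for every $k$ some member of $\C$ has a $(d,k)$-grid, then $\C$ has rank at least $d$.
\end{lemma}

\begin{proof}
For each $I\in\A_0$ choose an element $c_I$ ending in $I$. Color a pair $I<I'$ according to whether $l(c_{I'})\le\max I$. Use Ramsey's theorem to pass to a large monochromatic subfamily, and discard its first range. Now either every $c_I$ starts before all the remaining ranges, or every $c_I$ starts after all the remaining ranges that precede $I$. In the second case $c_I$ behaves as a single point of $I$. Treat $\A_d$ dually.

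Given a $d$-tower of the resulting type, assign distinct ranges of $\A_i$, in order, to its endpoints in $J_i$. This is possible when $k$ is large. The elements provided by the grid, together with the $c_I$ and their duals, induce the tower. One of the four types arises for infinitely many $k$.
\end{proof}

We shall use three results from extremal combinatorics. Call a $0$--$1$ matrix \emph{$k$-full} if it can be cut into $k$ bands of consecutive rows and $k$ bands of consecutive columns so that all $k^2$ submatrices are non-zero.
\begin{itemize}
\item[(MT)] For each $k$ there is $c$ such that at most $c^s$ matrices of size $s\times s$ are not $k$-full (Marcus and Tardos~\cite{MT}, with an argument of Klazar~\cite{Kla}).
\item[(E)] For all $d,k$ there is $\eta\in(0,1)$ such that, for large $K$, every subset of $[K]^d$ of size at least $K^{d(1-\eta)}$ contains a product of $d$ sets of size $k$ (Erd\H os~\cite{Erd}).
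\item[(ES)] For all $t,s$ and $\varepsilon>0$, every graph with $k$ vertices and at least $(1-1/t+\varepsilon)k^2/2$ edges, $k$ large, contains a complete $(t+1)$-partite graph with parts of size $s$ (Erd\H os and Stone~\cite{ES}).
\end{itemize}
Suppose that the rows and columns of a matrix record where elements start and end, and that the matrix is $2k$-full. The last row band and the first column band share an entry, and $l\le r$. Hence
\begin{equation}\label{bands}
\text{the first $k$ row bands and the last $k$ column bands form a $(1,k)$-grid.}
\end{equation}

Let $\ell_n=\ell_n(\C)$ count the members of $\C$ on the labeled set $[n]$. Automorphisms only permute elements with equal intervals. Thus $\ell_n/n!$ is the total \emph{weight} of the corresponding multisets, where a multiset with multiplicities $a_1,a_2,\dots$ has weight $1/\prod a_i!$. As in~\cite{BK}, we compare the two counts by removing repeated intervals.

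\begin{lemma}\label{label}
We have $p_n(\C)\ge\ell_n/n!$. Let $g(n)=c/(\log_jn)^a$ with $c>0$ and $a\in\{0,1,2\}$. If $\ell_n\le n!^2g(n)^ne^{o(n)}$, then $p_n(\C)\le n!\,g(n)^ne^{o(n)}$.
\end{lemma}

\begin{proof}
The first claim is clear. Removing repeated intervals gives $p_n(\C)\le\sum_k\binom nk\ell_k/k!$. The terms with $k\le n/2$ total $n^{n/2}e^{O(n)}$. For $k>n/2$ we have $g(k)\sim g(n)$, so the other terms total at most
$$n!\,g(n)^ne^{o(n)}\sum_k\frac{g(n)^{k-n}}{(n-k)!}\le n!\,g(n)^ne^{o(n)+1/g(n)}.\qedhere$$
\end{proof}

The \emph{trace} of an element $x$ on a subset $S$ is the pair $(\{s\in S:s<x\},\{s\in S:s>x\})$. The sets occurring in either coordinate form a chain, so a trace is determined by its two cardinalities. Let $\pi(k)$ be the largest number of traces on a set of at most $k$ elements in a member of $\C$.

\begin{lemma}\label{turan}
If $\C$ has rank $1$, then $\tau=\lim\pi(k)/k^2$ exists and equals $(1-1/t)/2$ for an integer $t\ge2$.
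\end{lemma}

\begin{proof}
At most $2k+2$ traces have an empty coordinate. To any other trace assign the element $c$ of its first coordinate with largest $r$, and the element $c'$ of its second coordinate with smallest $l$, breaking ties by a fixed order. Then $c<c'$, and the edge $\{c,c'\}$ determines the trace. This defines a graph on $S$. For $S'\subseteq S$, different edges inside $S'$ still give different traces on $S'$. By (ES), if $\limsup\pi(k)/k^2>(1-1/t)/2$, then $\liminf\pi(k)/k^2\ge(1-1/(t+1))/2$. So the limit exists, and it is either $1/2$ or $(1-1/t)/2$ with $t\ge1$. The $1$-towers show that $\pi(2k)\ge k^2$, so $t\ne1$.

If the limit is $1/2$, the graphs have arbitrarily large cliques. We obtain long chains $c_1<c_2<\cdots$ and, for $i<j$, elements $x_{ij}$ lying above exactly $c_1,\dots,c_i$ and below exactly $c_j,c_{j+1},\dots$. For indices divisible by $3$ we have $x_{ij}<x_{i'j'}$ if and only if $j\le i'$. Then $\C$ contains every interval order, contrary to its rank.
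\end{proof}

\section{Main results for finite rank}\label{finite}

Suppose first that $\C$ has rank $0$. By Lemma~\ref{grid} and (\ref{bands}), there is $k$ such that for no member of $\C$ is the matrix of its pairs $(l,r)$ $2k$-full. By (MT) there are at most $c^n$ choices for this matrix, and there are at most $2^n$ choices for the multiplicities. This proves part 1 of Theorem~\ref{main}.

For the rest of this section, $\C$ has rank $d$ with $1\le d<\infty$, and
$$j=\lceil d/2\rceil,\qquad\Lambda=\log_jn.$$

\subsection*{Lower bounds}

Let $d=1$ and $\sigma=\lfloor2n/\log n\rfloor$. Some member of $\C$ has a subset $S$ of size $\sigma$ and $N=(\tau-o(1))\sigma^2$ further elements with different traces on $S$. Add any $n-\sigma$ of them to $S$. The choice can be recovered from the resulting poset with $S$ marked, by reading off the cardinalities of the traces. Hence
$$p_n(\C)\ge\binom N{n-\sigma}\Big/\binom n\sigma=n!\left(\frac{4\tau}{(\log n)^2}\right)^ne^{o(n)}.$$

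For $d\ge2$ we count labeled towers. The relations between different pairs of consecutive layers can be chosen independently, since they are decided in different intervals $J_i$. Consider consecutive layers of sizes $u\ge v$. Order the smaller layer linearly, and make each element of the larger one incomparable to a non-empty initial segment of it, using all $v$ segments. This gives at least
\begin{equation}\label{ferrers}
v!^2v^{u-v}\ge e^{-2v}v^{u+v}
\end{equation}
different relations.

Let $a$ be the number of central layers, so $a=1$ for odd $d$ and $a=2$ for even $d$. There are $j$ further layers on each side. Put
$$t_1=a\Lambda,\qquad t_i=\Lambda\log_{j+1-i}n\quad(2\le i\le j),\qquad t_{j+1}=n.$$
For $1\le i\le j$, give each of the two layers at distance $i$ from the center a fixed set of $n_i=\lfloor n/t_i\rfloor$ labels. The other $n_0=n-2\sum_{i\ge1}n_i$ labels are shared as equally as possible by the central layers. Since $\log t_{i+1}\sim\log_{j+1-i}n$, we have $\sum_{i\ge1}n_i\log t_{i+1}=n/a+o(n)$. Also $n_i\log t_i=o(n)$. By (\ref{ferrers}), the logarithm of the number of choices for the relations involving non-central layers is at least
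\begin{equation}\label{outer}
\Big(\frac{2n_0}a+4\sum_{i\ge1}n_i\Big)\log n-\frac{2n}a\log(a\Lambda)-\frac{2n}a-o(n).
\end{equation}
For $a=1$ this gives $\ell_n\ge n!^2\Lambda^{-2n}e^{-o(n)}$.

For $a=2$ we also choose how to split the central labels. The split can be recovered, since a central element lies in $E_j$ exactly when it is below all of $E_{j+2}$. Each pair of ordered partitions of $E_j$ and $E_{j+1}$ with equally many parts gives a different relation between these layers. A $u$-set has $u!(\log2)^{-u}e^{o(u)}$ ordered partitions, and at least a fraction $1/u$ of them have the most frequent number of parts. These choices contribute $n_0!(\log2)^{-n}e^{-o(n)}$. Together with (\ref{outer}), this gives $\ell_n\ge n!^2(\Lambda\log4)^{-n}e^{-o(n)}$.

By Lemma~\ref{label}, the lower bounds in parts 2--4 follow.

\subsection*{Three kinds of elements}

By Lemma~\ref{grid}, there is $k$ such that no member of $\C$ has a $(d+1,k)$-grid. Take $\eta$ from (E) for $d$ and $k$, and let $K=\lceil n^{1/\log_2n}\rceil$. Cut $[n]$ into \emph{blocks} of $K^2$ consecutive integers, the last possibly shorter. Group consecutive blocks into at most $K$ \emph{zones}, each with at most $2n/K$ integers.

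Consider a member of $\C$ with $n$ elements. For a block or zone $B$, let $N^+(B)$ be the set of zones that lie entirely to the right of $B$ and contain the end of an element starting in $B$. Define $\delta(B)\in\{0,\dots,d\}$ recursively: for $0\le i<d$, we have $\delta(B)\ge i+1$ if and only if $N^+(B)$ contains at least $K^{1-\eta}$ zones $Z$ with $\delta(Z)\ge i$. Define $N^-(B)$ and $\delta'(B)$ by exchanging left and right. A level inherits $\delta$ and $\delta'$ from its block. The values for a block are at most those for its zone.

The \emph{outline} of the poset consists of $m$ and the sets $N^\pm(B)$ for all blocks $B$. It determines $\delta$ and $\delta'$. There are at most $n2^{2K(n/K^2+1)}=e^{o(n)}$ outlines, so we may fix one. All estimates below are uniform in the outline.

An element $(l,r)$ is a \emph{cap} if $\delta(r)=d$ or $\delta'(l)=d$. Any other element is \emph{regular} if $\delta(l)>\delta(r)$ and $\delta'(l)<\delta'(r)$, and is \emph{poor} otherwise.

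\begin{lemma}\label{kinds}
The poor elements lie in a set of at most $8n^2K^{-\eta}$ pairs determined by the outline. If there are $s$ caps, then there are at most $K^{O(s)}e^{o(n)}$ possibilities for the multiset of caps.
\end{lemma}

\begin{proof}
Suppose that $\delta(l)\le\delta(r)<d$, and let $B$ be the block of $l$. The zone of $r$ is either the zone of $l$, or one of the fewer than $K^{1-\eta}$ zones $Z\in N^+(B)$ with $\delta(Z)\ge\delta(B)$. This leaves at most $4n^2K^{-\eta}$ pairs. The other poor elements are dual.

By duality it is enough to count the caps with $\delta(r)=d$. From a block $B$ with $\delta(B)=d$ there are at least $K^{d(1-\eta)}$ sequences of zones with $Z_1\in N^+(B)$, $Z_2\in N^+(Z_1),\dots,Z_d\in N^+(Z_{d-1})$. By (E), they include a product $\A_1\times\dots\times\A_d$ of $k$-sets. Choose one, using only the outline, and call it the \emph{color} of $B$. There are at most $K^{kd}$ colors.

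For each color, form the $0$--$1$ matrix whose rows are all the blocks, whose columns are the blocks of that color, and whose entries record where these caps start and end. If it were $2k$-full, then the grid (\ref{bands}), followed by $\A_1,\dots,\A_d$, would be a $(d+1,k)$-grid. So it is not $2k$-full.

The numbers of caps of the various colors can be chosen in at most $(n+1)^{K^{kd}}=e^{o(n)}$ ways. The non-zero rows of all the matrices form a set of at most $s$ pairs (block, color), and so do the non-zero columns. The number of such sets is at most $(enK^{kd}/s)^s\le K^{(kd+1)s}e^{n/K}$. By (MT), there are then $e^{O(s)}$ choices for the matrices. There are at most $2^s$ choices for the number of caps at each entry, and $K^{4s}$ choices for their ends inside the blocks.
\end{proof}

\subsection*{Upper bounds}

We bound $\ell_n/n!$ by sorting the elements into boundedly many groups according to their pairs $(l,r)$. Weights multiply over groups, and the group sizes may be fixed at a polynomial cost.

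Say that a group has \emph{cost} $A$ if its possible multisets of size $s$ have total weight at most $n^se^{-As+o(n)}$. The multisets of size $s$ drawn from $N$ pairs have total weight $N^s/s!$. If $N\le n^2e^{-B}$ and $B\to\infty$, then
$$N^s/s!\le n^se^{-Bs}B^se^{n/B},$$
so the group has cost $(1-o(1))B$. By Lemma~\ref{kinds}, caps have cost $(1-o(1))\log n$, and poor elements have cost $(\eta-o(1))\log n/\log_2n$.

The posets in which a group of cost $A$ has more than $3n(\log\Lambda)/A$ elements have total weight at most $n^ne^{O(n)}\Lambda^{-3n}$. This is negligible, and we discard such posets whenever a cost has been established. In particular, there are at most $n/(\log n)^{1-o(1)}$ caps and poor elements.

We now single out $n_0=\nu n$ \emph{main} elements and a parameter $\sigma$.

\medskip\noindent\emph{The case $d\ge3$.} Let $M_i$ be the number of levels with $\delta'\le i$. We claim that
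$$M_i\le n/(\log_{i+1}n)^{1-o(1)}\qquad(0\le i\le j-1).$$
Some element ends at each level. If $\delta'=0$ there, this element is not regular, which proves the claim for $i=0$. For $i\ge1$, the regular elements with $\delta'(r)=i$ lie in a set of $nM_{i-1}$ pairs. By induction they have cost $(1-o(1))\log_{i+1}n$. This bounds their number, and hence $M_i$, because $\log\Lambda=(\log_{i+1}n)^{o(1)}$. The same argument applies to the levels with $\delta'\ge d-i$ and the elements starting there.

Call a level \emph{low} if $\delta'\le j-1$ and \emph{high} if $\delta'\ge d-j+1$. The main elements are the regular ones that neither end low nor start high. Let $\sigma$ be the number of other elements, with caps and poor elements counted twice. No regular element both starts high and ends low, so there are at most $\sigma$ low and high levels in all. Caps and poor elements have cost more than $2\Lambda$, and the other non-main groups have cost at least $(1-o(1))\Lambda$.

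\medskip\noindent\emph{The case $d\le2$.} Call a level low if $\delta=d$ and high if $\delta'=d$, and let $\sigma$ be the number of caps. A cap ends at each low level, and a cap starts at each high level. The main elements are the regular ones that start low or end high. If $d=1$, every regular element does both.

If $d=2$, there may be $\zeta n$ further regular elements. They satisfy $\delta'(l)=0$ and $\delta(r)=0$. No regular element ends where $\delta'=0$ or starts where $\delta=0$, so there are at most $n/(\log n)^{1-o(1)}$ such levels. These further elements therefore have cost $(2-o(1))\log\Lambda$. Put $\zeta=0$ when $d\ne2$.

\medskip
In all cases $\sigma=o(n)$ and $\nu+\zeta=1-o(1/\log\Lambda)$. For some $A\sim\Lambda$, the non-main elements have total weight at most
\begin{equation}\label{aux}
n^{n-n_0}\exp\big(-A\sigma-(2-o(1))\zeta n\log\Lambda+o(n)\big).
\end{equation}
We fix the non-main elements, and bound the total weight $W$ of the choices for the main ones.

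\begin{lemma}\label{mainweight}
If $d$ is even, then $W\le(\sigma/\log4)^{n_0}e^{o(n)}$. If $d\ge3$ is odd, then $W\le(\sigma^2/4)^{n_0}/n_0!$. If $d=1$ and $\sigma\ge\sqrt n$, then $W\le(\tau\sigma^2)^{n_0}e^{o(n)}/n_0!$.
\end{lemma}

\begin{proof}
Let $d$ be even. Every main element starts low or ends high. Attach it to its right end if it starts low, and to its left end otherwise. Let $X(s)$ count the low levels strictly to the left of the level $s$, and $Y(s)$ the high levels strictly to its right. Then $X(s)+Y(s)\le\sigma$. For $d=2$ this holds because no cap both ends before $s$ and starts after $s$.

Call a level \emph{exceptional} if it is low, high, or an end of a non-main element. There are $o(n)$ such levels. Every other level has attached to it a main element ending there and a main element starting there. Put $z=(\log4)/\sigma$. If $x+y\le\log4$, then $e^{-x}+e^{-y}\ge1$, that is, $(e^x-1)(e^y-1)\le1$. Therefore
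$$Wz^{n_0}\le\prod_{s\text{ exceptional}}e^{z(X(s)+Y(s))}\prod_{s\text{ not exceptional}}(e^{zX(s)}-1)(e^{zY(s)}-1)\le4^{o(n)}.$$

If $d\ge3$ is odd, every main element starts low and ends high, which leaves at most $\sigma^2/4$ pairs.

Let $d=1$, and fix integers $b$ and $q$. Cut the low levels, from left to right, into at most $q$ batches of $\lceil\sigma/q\rceil$ levels, the last possibly smaller. Do the same with the high levels, from right to left. Let $U$ be the set of pairs $(i,i')$ such that some main element goes from low batch $i$ to high batch $i'$.

Represent each low level by one cap ending there, and each high level by one cap starting there. Choose caps $c_1,\dots,c_b$ independently and uniformly. For $u\ne v$, call $(u,v)$ \emph{good} if $c_u$ represents a level of low batch $i$, $c_v$ represents a level of high batch $i'$, and $(i+1,i'+1)\in U$. This has probability at least $(|U|-2q)/q^2$. With probability $1-O(b^2/q)$, the indices of the low batches represented differ pairwise by at least $2$, and likewise for the high batches. In that event, main elements witnessing different good pairs have different traces on $\{c_1,\dots,c_b\}$. Hence
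$$\pi(b)\ge b(b-1)\big(|U|/q^2-O(b^2/q)\big).$$
Given $\varepsilon>0$, choose $b$ and then $q$ large, to get $|U|\le(\tau+\varepsilon)q^2$. There are at most $2^{q^2}$ sets $U$, and for large $n$ each confines the main elements to at most $(\tau+2\varepsilon)\sigma^2$ pairs.
\end{proof}

If $d=1$ and $\sigma<\sqrt n$, then $W\le n^{n_0}/n_0!\le e^n$, which gives a negligible contribution. Otherwise we multiply (\ref{aux}) by the bound of Lemma~\ref{mainweight}, and maximize over $y=\sigma/n$ using
$$\alpha\log y-Ay\le\alpha\log(\alpha/(eA)).$$
For odd $d$, write $\tau=1/4$ if $d\ge3$. We obtain
$$\frac1n\log\frac{\ell_n}{n!\,n^n}\le\nu\log\frac{e\tau}\nu+2\nu\log\frac{2\nu}{eA}+o(1)=\log\frac{4\tau}{e\Lambda^2}+o(1).$$
For even $d$ we obtain
$$\frac1n\log\frac{\ell_n}{n!\,n^n}\le-\nu\log(eA\log4)-(2-o(1))\zeta\log\Lambda+o(1)\le-\log(e\Lambda\log4)+o(1).$$
By Lemma~\ref{label}, these estimates match the lower bounds. Since $4\tau=2-2/t$ in rank $1$, parts 2--4 of Theorem~\ref{main} are proved.

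\section{Counting \tpt-free posets in classes of infinite rank}\label{infinite}

An \emph{arrangement} is a linear order of the $2n$ ends of $n$ labeled intervals, each left end preceding its right end. A \emph{run} is a maximal string of left ends or of right ends. Give any linear order of ends the weight $1/\prod(\text{run length})!$. The runs of an arrangement give the levels of its poset, so the arrangements of one labeled poset have total weight $1$. Thus $\ell_n$ is the total weight of the arrangements whose posets lie in $\C$.

Let $\Gamma$ be the curve $e^{-x}+e^{-y}=1$, on which $(e^x-1)(e^y-1)=1$. For $0\le\theta\le1$, put
$$\psi(\theta)=\inf_{(x,y)\in\Gamma}\Big(\theta\log\frac\theta x+(1-\theta)\log\frac{1-\theta}y\Big).$$
This function is upper semicontinuous. If $\beta$ denotes the binary entropy function, then $\psi+\beta$ is concave. Taking $x:y=\theta:(1-\theta)$ and using $x+y\ge\log4$ shows that $\psi<0$. For $\theta\le1/2$,
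\begin{equation}\label{psi}
\log\theta-\log4\le\psi(\theta)=\psi(1-\theta)\le1+\tfrac12\log\theta.
\end{equation}
For the upper bound, take $y=1/\theta$ and use $x\ge e^{-y}$. For the lower bound, if $y\ge x$ then $x\le2e^{-y}$ and $\theta y-\log^+y\ge\log\theta$; the case $x\ge y$ is symmetric. In particular, $\psi$ is continuous on $(0,1)$.

\begin{lemma}\label{words}
Consider the linear orders of $a$ left ends and $b$ right ends, all labeled. Put $k=a+b$ and $\theta=a/k$.
\begin{enumerate}
\item For fixed $(x,y)\in\Gamma$, their total weight is $O(k)\,a!\,b!\,x^{-a}y^{-b}$.
\item Those whose first and last runs have length $1$ have total weight at least $k!\,e^{k\psi(\theta)-o(k)}$, uniformly for $\theta$ in compact subsets of $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forget the labels, and mark left ends by $x$ and right ends by $y$. The words with a given number of runs have weighted generating function at most $2\max(e^x-1,e^y-1)$. This proves part 1.

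For part 2, choose $(x,y)\in\Gamma$ so that Poisson variables with parameters $x$ and $y$, conditioned to be positive, have means in the ratio $\theta:(1-\theta)$. Form a random word from independent pairs of runs with these length distributions, using as many pairs as make the expected length $k-k^{2/3}+O(1)$. A word with $a'$ left ends and $b'$ right ends has probability equal to its weight times $x^{a'}y^{b'}$. By Chebyshev's inequality, with probability at least $1/2$ we have $a-a'\sim\theta k^{2/3}$ and $b-b'\sim(1-\theta)k^{2/3}$. For one such pair $(a',b')$, the words have total weight at least $x^{-a'}y^{-b'}/(2k^2)$.

Add the missing ends on the two sides in runs of bounded length, the outermost of length $1$. This loses a factor $e^{O(k^{2/3})}$. Multiplying by $a!\,b!=k!\,\theta^a(1-\theta)^be^{o(k)}$ gives the result.
\end{proof}

A probability measure $\mu$ on $\Delta=\{(s,t):0\le s\le t\le1\}$ is \emph{normalized} if its marginals have the form
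$$d\lambda=2\theta(s)\,ds,\qquad d\rho=2(1-\theta(s))\,ds.$$
It is \emph{allowed} by $\C$ if every finite family of intervals in $\supp\mu$, with all ends distinct, represents a member of $\C$. If $\mu$ has a density $f$, put
$$\Phi(\mu)=\log4-\iint_\Delta f\log f+2\int_0^1\psi(\theta(s))\,ds.$$
Otherwise put $\Phi(\mu)=-\infty$.

\begin{lemma}\label{up}
If $L=\limsup\frac1n\log(\ell_n/n!^2)>-\infty$, then some normalized allowed $\mu$ satisfies $\Phi(\mu)\ge L$.
\end{lemma}

\begin{proof}
Place the ends of an arrangement at the points $i/(2n)$, and give each interval mass $1/n$. This defines a probability measure on $\Delta$. By compactness, there is a measure $\mu$ such that restricting to the arrangements in any weak neighborhood of $\mu$ leaves the upper limit $L$ unchanged. As a limit of measures of longer and longer arrangements from $\C$, it is normalized and allowed.

Cut $[0,1]$ into $q=2^i$ equal cells. Let $\mu_{uv}$ be the masses of the products of cells, and $\theta_u$ the average of $\theta$ on cell $u$. In a small enough neighborhood of $\mu$, there are at most $\exp(-n\sum\mu_{uv}\log\mu_{uv}+\varepsilon n)$ ways to assign the intervals to pairs of cells. Cutting runs at the boundaries of cells only increases the weight. Apply Lemma~\ref{words}(1) in each cell, shrink the neighborhood, and then optimize $(x,y)$ in each cell. Stirling's formula gives
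$$L\le\log4-\sum_{u,v}\mu_{uv}\log(q^2\mu_{uv})+\frac2q\sum_u\psi(\theta_u).$$
As $i\to\infty$, the first sum increases to the relative entropy of $\mu$ with respect to Lebesgue measure. This is $\iint f\log f$, or $\infty$ if there is no density. The averages $\theta_u$ converge to $\theta$ almost everywhere. Upper semicontinuity and Fatou's lemma now give $L\le\Phi(\mu)$.
\end{proof}

\begin{lemma}\label{down}
Every normalized allowed $\mu$ satisfies $\liminf\frac1n\log(\ell_n/n!^2)\ge\Phi(\mu)$.
\end{lemma}

\begin{proof}
We may assume that $\Phi(\mu)>-\infty$. By (\ref{psi}), both $\log\theta$ and $\log(1-\theta)$ are then integrable. Let $F$ be the set of points of $\supp\mu$ with $s<t$ and $f>0$. Sample $n$ labeled intervals independently from $\mu$. We shall rearrange most of their ends locally.

\medskip\noindent\emph{Long runs.} Let $Y_e$ be the length of the run containing a given end $e$. We claim that $\log Y_e$ is uniformly integrable as $n$ varies. By symmetry, let $e$ be the left end of the first interval, at position $s$. Let $M(s)$ be the supremum of $\lambda(G)/\rho(G)$ over intervals $G$ containing $s$.

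For $i\ne1$, let $G_i$ be the largest interval around $s$ that avoids the right ends of the $n-2$ sampled intervals other than $1$ and $i$. If the left end of interval $i$ is in the run of $e$, it lies in $G_i$. It is independent of $G_i$, and $\E(\rho(G_i)\mid s)\le2/(n-1)$. Hence $\E(Y_e\mid s)\le1+2M(s)$.

The function $g=d\lambda/d\rho=\theta/(1-\theta)$ satisfies $\int g\log^+g\,d\rho=\int\log^+g\,d\lambda<\infty$. On a bounded interval, the Hardy--Littlewood maximal function of a function in $L\log L$ is integrable~\cite[Chapter I]{Stein}. Changing variable by the distribution function of $\rho$, we get $\int M\,d\rho<\infty$. Since $g\log^+M\le g\log^+g+M$, the function $\log(1+2M)$ is $\lambda$-integrable. As $Y_e/(1+2M(s))$ has mean at most $1$, the claim follows.

\medskip\noindent\emph{Good cells.} Fix $\varepsilon>0$ and a large integer $N$. Cut $[0,1]$ into $q=\lfloor2n/N\rfloor$ equal cells, and each cell into $2N$ equal slots. A sampled interval $(s,t)$ is \emph{flexible} if $F$ has positive two- or one-dimensional measure in each of $I\times I'$, $I\times\{t\}$ and $\{s\}\times I'$, for all slots $I$ in the cell of $s$ and $I'$ in the cell of $t$. By the Lebesgue density theorem and Fubini's theorem, this has probability $1-o(1)$ as $n\to\infty$.

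Let cell $u$ contain $k_u$ ends, of which a fraction $\theta_u$ are left ends. The cell is \emph{good} if $N/2\le k_u\le2N$, if $\varepsilon\le\theta_u\le1-\varepsilon$, and if all its ends belong to flexible intervals. Otherwise it is \emph{bad}.

We take limits in the order $n\to\infty$, $N\to\infty$, $\varepsilon\to0$. A uniformly chosen end has a uniformly distributed position $s$. By Lebesgue differentiation and Chebyshev's inequality, its cell satisfies $k_u/N\to1$ and $\theta_u\to\theta(s)$ in probability. Each inflexible interval spoils at most two cells. So the expected fraction of ends in bad cells tends to $0$. By uniform integrability, and since $\psi<0$,
\begin{equation}\label{limits}
\frac1n\,\E\sum_{e\text{ in bad cells}}\log(3Y_e)\to0,\qquad
\liminf\frac1{2n}\,\E\sum_{u\text{ good}}k_u\psi(\theta_u)\ge\int_0^1\psi(\theta(s))\,ds.
\end{equation}

\noindent\emph{Rearranging.} Let $\omega$ record the cell of each labeled end, the set of good cells, and the order of the ends inside each bad cell. Prescribe any order inside each good cell, with first and last runs of length $1$. By flexibility, we can realize these orders by moving the ends in good cells to separate slots, leaving the other ends fixed and keeping every interval in $F$. The resulting poset lies in $\C$.

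A new run that is not interior to a good cell consists of at most two ends from good cells and some $k\ge0$ ends from bad cells. The latter lay in one run before, so $(k+2)!\le2\prod3Y_e$, the product being over these $k$ ends. The factor $2$ is needed for at most $2q$ runs. Let $T(\omega)$ be the total weight of the arrangements from $\C$ that are compatible with $\omega$. By Lemma~\ref{words}(2),
$$\log T(\omega)\ge\sum_{u\text{ good}}\big(\log k_u!+k_u\psi(\theta_u)\big)-\sum_{e\text{ in bad cells}}\log(3Y_e)-o_N(1)\,n,$$
where $o_N(1)$ tends to $0$ as $N\to\infty$ with $\varepsilon$ fixed.

\medskip\noindent\emph{Entropy.} Let $\xi$ record the cell of each end and the orders inside all cells. If the $2n$ ends were independent and uniform, a value of $\xi$ would have probability $q^{-2n}/\prod k_u!$. Relative entropy does not increase under a measurable map, so the Shannon entropy of $\xi$ satisfies
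$$H(\xi)\ge2n\log q+\E\sum_u\log k_u!-n\iint f\log f.$$
Given $\omega$, there are at most $\prod_{u\text{ good}}k_u!$ values of $\xi$. Hence
$$H(\omega)\ge2n\log q+\E\sum_{u\text{ bad}}\log k_u!-n\iint f\log f.$$
Jensen's inequality gives $\log\sum_\omega T(\omega)\ge H(\omega)+\E\log T(\omega)$. Each arrangement is compatible with at most $2^q\binom{2n+q}q=e^{o_N(1)n}$ values of $\omega$. Finally, $\sum_u\log k_u!\ge2n\log(2n/(eq))$ by convexity. Combining these estimates with (\ref{limits}) proves the lemma.
\end{proof}

A class of infinite rank contains all bare towers, and so it allows the following measure. For $i\in\mathbb Z$, let $w_i=2^{-|i|}/3$. Cut $(0,1)$ into consecutive intervals $J_i$ of lengths $(w_{i-1}+w_i)/2$, and spread mass $w_i$ uniformly over $J_i\times J_{i+1}$. This measure is normalized, $\theta$ takes only the values $1/3$ and $2/3$, and $\iint f\log f=\sum_iw_i\,O(1+|i|)<\infty$. So $\Phi$ is finite. Lemmas~\ref{label}, \ref{up} and~\ref{down} now give the following theorem.

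\begin{theorem}\label{var}
If $\C$ has infinite rank, then
$$c(\C)=\lim_{n\to\infty}\big(p_n(\C)/n!\big)^{1/n}=\max_\mu e^{\Phi(\mu)}>0,$$
where $\mu$ ranges over the normalized measures allowed by $\C$.
\end{theorem}

The bare towers themselves have infinite rank, because a $d$-tower without point intervals is a bare $(d+2)$-tower. Together with (\ref{zagier}), this gives $0<c_0\le c(\C)\le6/\pi^2$.

Suppose that $c(\C)=6/\pi^2$. A maximizer $\mu$ for $\C$ then maximizes $\Phi$ among all normalized measures. Let $\mu_0$ be the uniform measure on $\Delta$. It is normalized, with $\theta_0(s)=1-s$. Put $\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\mu_0$. Concavity of $\psi+\beta$ and of $\beta$ gives
$$\psi(\theta_\varepsilon)\ge\psi(\theta)-\varepsilon\big(|\psi(\theta_0)|+|\beta'(\theta)|+\log2\big),$$
and the bracket is integrable by (\ref{psi}). If $f$ vanishes on a part of $\Delta$ of area $\alpha$, then concavity of $-f\log f$ yields
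$$\Phi(\mu_\varepsilon)\ge\Phi(\mu)+2\alpha\varepsilon\log(1/\varepsilon)-O(\varepsilon).$$
Hence $\alpha=0$, so $\supp\mu=\Delta$, and $\C$ contains every \tpt-free poset. This completes the proof of Theorem~\ref{main}.

\section{Forbidden subposets and interval graphs}\label{appl}

Let $\C$ be defined by a finite list of forbidden subposets. If none of them is a bare tower, then $\C$ has infinite rank. If one of them, $Q$, is a bare tower, then deleting unused intervals $J_i$ shows that $Q$ is a bare $d$-tower for all $d\ge2|Q|$. The rank is then less than $2|Q|$ and is found by a finite check. For one forbidden subposet, Theorem~\ref{main} gives the following.

\begin{corollary}
The number of \tpt-free posets avoiding $Q$ grows at most exponentially if and only if $Q$ is a $1$-tower of each of the four types. It is at least $c^nn!$ for some $c>0$ if and only if $Q$ is not a bare tower.
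\end{corollary}

\begin{example}
Both $\mathbf{3+1}$ and $N$ are $1$-towers with layers of sizes $1,2,1$, and so belong to all four types. This agrees with their Catalan enumeration. In a bare tower no interval contains two disjoint intervals, so $\mathbf{4+1}$ is not a bare tower. Hence forbidding $\mathbf{4+1}$ leaves $n!\,(c+o(1))^n$ posets, with $0<c<6/\pi^2$.
\end{example}

The \emph{height} of a poset is the number of elements in a longest chain. The $d$-towers without point intervals have maximum height $d+2$, and the other three types have unbounded height. Thus the class of height at most $h\ge2$ has rank $h-2$, and every rank occurs. For $h=3$ we have $t=2$, since a triangle in the graph of Lemma~\ref{turan} gives a chain $c_1<x_{12}<c_2<x_{23}<c_3$.

\begin{corollary}
For $j\ge1$, the numbers of $n$-element \tpt-free posets of height at most $2j+1$ and of height at most $2j+2$ are, respectively,
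$$n!\left(\frac{1+o(1)}{(\log_jn)^2}\right)^n\qquad\text{and}\qquad n!\left(\frac{1+o(1)}{\log4\cdot\log_jn}\right)^n.$$
\end{corollary}

\begin{example}
Every $t\ge2$ occurs in rank $1$. Fix disjoint open intervals $L_1<R_1<\dots<L_t<R_t$. Allow \emph{spacers} from $L_i$ to $R_i$, no two of them nested, and arbitrary intervals from $R_i$ to $L_{i'}$ with $i<i'$. At most $\binom nst^ss!\,(s+t)^{2(n-s)}$ labeled members have $s$ spacers. Hence $\ell_n\le n!^2(C/\log^2n)^n$, and the rank is at most $1$.

On a $k$-set containing $k_i$ spacers from $L_i$ to $R_i$, the spacers have $O(k)$ traces. The other elements have at most $\sum_{i<i'}(k_i+1)(k_{i'}+1)$ traces, and $\sum_{i<i'}k_ik_{i'}$ can be attained. So $\tau=(1-1/t)/2>0$, and the first lower bound of Section~\ref{finite} excludes rank $0$.
\end{example}

Finally, an interval graph is the incomparability graph of a \tpt-free poset.

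\begin{theorem}
Let $\mathcal G$ be a hereditary class of interval graphs with $g_n$ unlabeled members on $n$ vertices, and let $\C$ be the class of posets whose incomparability graphs lie in $\mathcal G$. Then Theorem~\ref{main} holds with $g_n$ in place of $p_n(\C)$, with the same constants.
\end{theorem}

\begin{proof}
Clearly $g_n\le p_n(\C)$, so we may assume that the rank is positive. We use Gallai's decomposition~\cite{Gal}. Every poset is built from singletons by substitution into chains, antichains and prime posets. The posets with a given comparability graph differ only by reordering the parts at chain nodes and by dualizing prime posets. Split the chain and antichain nodes into binary nodes, and let $u$ be the number of internal nodes of the resulting tree. Then $u$ depends only on the graph, and at most $(2n)^u$ posets share that graph.

Fix a small $\varepsilon>0$ and put $x=(1+\varepsilon)n\gamma_n/e$, so that $n/\log^3n\le x\le n$ for large $n$. A node with $k$ children carries one of at most $p_k(\C)$ posets. If $2\le k\le n/\log^{10}n$, then $p_k(\C)\le(2k-1)!!\le k^k\le x^{k-1}/\sqrt n$. For larger $k$, Theorem~\ref{main} gives $\gamma_k\sim\gamma_n$, and so $p_k(\C)\le x^k$. Since $\sum(k-1)=n-1$, there are $O(\log^{10}n)$ nodes of the second kind. There are at most $\binom{2n}u^2$ plane trees with $n$ leaves and $u$ internal nodes. So the number of posets with a given $u$ is at most
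$$\binom{2n}u^2x^nn^{-u/2}e^{o(n)}.$$
The sum over $u\ge\sqrt\varepsilon\,n/\log n$ is at most $x^ne^{-\sqrt\varepsilon n/3+o(n)}$, whereas $p_n(\C)\ge x^ne^{-\varepsilon n-o(n)}$. Thus almost all members of $\C$ have smaller $u$, and $g_n\ge p_n(\C)e^{-2\sqrt\varepsilon n}$ for large $n$.
\end{proof}

We leave open the problems of evaluating $c_0$ and of describing the set of values $c(\C)$.

\end{document}
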